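\documentclass[reqno,11pt]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title[A short proof of a density result]{A short proof of a density result for homogeneous Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Nandi's theorem that $C^\infty(\Omega)\cap W^{k,\infty}(\Omega)$ is dense in the homogeneous Sobolev space $L^{k,p}(\Omega)$ when $\Omega\subset\R^n$ is a bounded Gromov hyperbolic domain. The proof rests on a minimal covering of $\Omega$ by shadows of balls and on one pointwise estimate.
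\end{abstract}

\maketitle

\section{Introduction}

This note concerns the approximation of Sobolev functions on an irregular domain by functions with bounded derivatives. Koskela--Zhang \cite{KZ} proved that $W^{1,\infty}$ is dense in $W^{1,p}$ on every bounded simply connected planar domain, and Nandi--Rajala--Schultz \cite{NRS} obtained the analogue for the homogeneous spaces $L^{k,p}$. Koskela--Rajala--Zhang \cite{KRZ} showed that trivial topology does not suffice in $\R^3$, but that for $k=1$ Gromov hyperbolicity of the quasihyperbolic metric suffices in every dimension. Koivu \cite{Ko} has carried their construction over to metric measure spaces. The case of general $k$ is the following theorem of Nandi \cite{N}, of which we give a simpler proof.

\begin{thm}\label{main}
Let $\Omega\subset\R^n$ be a bounded $\delta$-Gromov hyperbolic domain, where $0\le\delta<\infty$. Then $C^\infty(\Omega)\cap W^{k,\infty}(\Omega)$ is dense in $L^{k,p}(\Omega)$ for all integers $k\ge1$ and all $1\le p<\infty$.
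\end{thm}

As in \cite{N}, there is a consequence for domains with $C^0$-boundary, that is, domains which near each boundary point are the subgraph of a continuous function in suitable coordinates.

\begin{cor}\label{global}
If, in addition, $\Omega$ has $C^0$-boundary, then the restrictions of functions in $C^\infty(\R^n)$ are dense in $L^{k,p}(\Omega)$.
\end{cor}

Like \cite{KRZ} and \cite{N}, we start from the theorem of Bonk--Heinonen--Koskela \cite{BHK} that Gromov hyperbolic domains have the ball separation and Gehring--Hayman properties. Apart from basic facts on geodesics and mollifiers, this is the only result we quote in proving Theorem \ref{main}.

The proof in \cite{N} goes on to divide $\Omega$ into a core, a boundary layer and tentacles, regroups these until their neighbourhoods have bounded overlap, and estimates each kind of overlap along chains of Whitney cubes. Because smooth cut-off functions do not respect the inner length metric, it also needs a diameter version of the Gehring--Hayman inequality, which it proves by uniformization and modulus estimates.

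We avoid these steps as follows. We cover $\Omega$ by the shadows of finitely many inner balls of one size and pass to a minimal subcover. In such a subcover, two shadows can meet only if their balls meet. The partition of unity is not fitted to this covering. It is a standard partition of unity of $\R^n$, with each function split along the components of its supporting ball in $\Omega$, and the shadows only decide which polynomial is attached to each piece. The polynomials are Taylor polynomials of a mollification of $u$, so they can be compared by integrating along a curve. The result is a function $u_r$ such that $|\nabla^ku_r|$ is bounded pointwise by an average of $|\nabla^ku|$ at scale $r$, and convergence follows at once.

Several ingredients come from earlier work. Our shadows are essentially the blocks of \cite[Section 2.1]{KRZ}, where one also finds the covering by ball separation and the idea of discarding balls that are blocked by others. Lemma \ref{deep} and its use in Section \ref{hyperbolic} are \cite[Lemma 2.3]{KRZ} in another form. Gluing polynomials by a partition of unity is the method of \cite{NRS} and \cite{N}, which follow Jones \cite{J}, and the comparison of Taylor polynomials along a curve goes back to Whitney \cite{W}. Components of Euclidean cubes are used in \cite{N}, and an argument by connectedness and counting, similar to ours, appears in \cite[Lemma 4.9]{N}.

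Sections \ref{notation} and \ref{prelims} contain notation and preliminaries. In Section \ref{density} we prove density under two geometric conditions, and in Section \ref{hyperbolic} we check them for Gromov hyperbolic domains. There we also check them for the radially hyperbolic domains of \cite{N}, which recovers the formally more general \cite[Theorem 4.1]{N}. That last part is not needed for Theorem \ref{main}.

\section{Notation}\label{notation}

Throughout, $\Omega\subset\R^n$ is a bounded domain with a fixed base point $x_0$, and $d(x)=\dist(x,\partial\Omega)$. Curves are rectifiable, lie in $\Omega$, and may be constant. The inner distance $\lambda(x,y)$ is the infimum of the lengths of curves joining $x$ and $y$. Thus $|d(x)-d(y)|\le|x-y|\le\lambda(x,y)$, and $\lambda(x,y)=|x-y|$ if $|x-y|<d(x)$. We write $B(x,r)$ for the open Euclidean ball.

For $0<t<d(x_0)$, let $\Omega_t$ be the component of $\{x\in\Omega:d(x)>t\}$ that contains $x_0$. We have $d=t$ on $\partial\Omega_t$, and the sets $\Omega_t$ increase to $\Omega$ as $t\downarrow0$.

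\section{Preliminaries}\label{prelims}

The space $L^{k,p}(\Omega)$ consists of all $u\in L^1_{loc}(\Omega)$ whose array $\nabla^ku$ of weak derivatives of order $k$ belongs to $L^p(\Omega)$. Its seminorm is $\|\nabla^ku\|_{L^p(\Omega)}$. The space $W^{k,p}(\Omega)$ consists of the functions whose derivatives of all orders $0,\dots,k$ belong to $L^p(\Omega)$.

\subsection{Some geometric conditions}

The quasihyperbolic distance is $k_\Omega(x,y)=\inf\int_\gamma ds/d$, the infimum being over curves $\gamma$ from $x$ to $y$. The space $(\Omega,k_\Omega)$ is proper and geodesic \cite[Proposition 2.8]{BHK}, and the word \emph{geodesic} will always refer to it. The domain is \emph{$\delta$-Gromov hyperbolic} if each side of every geodesic triangle lies within $k_\Omega$-distance $\delta$ of the union of the other two.

\begin{defn}
Let $c\ge1$. The domain $\Omega$ has the \emph{$c$-ball separation property} if, for every geodesic $\Gamma$, every $y\in\Gamma$ and every curve $\sigma$ with the same endpoints as $\Gamma$, there is $w\in\sigma$ with $\lambda(y,w)\le c\,d(y)$. It has the \emph{$c$-Gehring--Hayman property} if every geodesic with endpoints $a,b$ has Euclidean length at most $c\,\lambda(a,b)$.
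\end{defn}

\begin{thm}[{\cite[Section 7]{BHK}; see also \cite{BB} and \cite[Theorem 1.2]{KLM}}]\label{BHK}
A bounded Gromov hyperbolic domain in $\R^n$ has the $c$-ball separation and $c$-Gehring--Hayman properties for some $c\ge1$.
\end{thm}

For $n=1$ both properties are trivial.

\begin{lem}\label{deep}
If $\Omega$ has the $c$-ball separation property, then $d>t/(2c)$ on every geodesic with endpoints in $\Omega_t$.
\end{lem}

\begin{proof}
The endpoints are joined by a curve in $\Omega_t$. So for each point $y$ of the geodesic there is $w\in\Omega_t$ with $\lambda(y,w)\le c\,d(y)$. Hence $t<d(w)\le(1+c)d(y)\le2c\,d(y)$.
\end{proof}

\begin{defn}
Let $L\ge1$ and $r>0$. Two points are \emph{$(L,r)$-linked} if they are joined by a curve of length at most $Lr$ on which $d\ge r/L$.
\end{defn}

By concatenation, the ends of a chain of at most $N$ such links are $(NL,r)$-linked.

\subsection{Approximating polynomials}

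For a function $f$ that is smooth near $a$, let
\[
P_a(x)=\sum_{|\alpha|<k}\frac{\partial^\alpha f(a)}{\alpha!}(x-a)^\alpha .
\]

\begin{lem}\label{taylor}
Let $f$ be smooth near a curve $\gamma$ from $a$ to $b$. Then for $|\beta|<k$ and $x\in\R^n$,
\[
|\partial^\beta(P_a-P_b)(x)|\le C(n,k)\int_\gamma|x-y|^{k-1-|\beta|}\,|\nabla^kf(y)|\,ds(y).
\]
\end{lem}

\begin{proof}
Put $m=k-1-|\beta|$ and $F(y)=(\partial^\beta P_y)(x)=\sum_{|\alpha|\le m}\partial^{\alpha+\beta}f(y)(x-y)^\alpha/\alpha!$. On differentiating in $y_i$ the sum telescopes, leaving
\[
\partial_iF(y)=\sum_{|\alpha|=m}\partial_i\partial^{\alpha+\beta}f(y)\,\frac{(x-y)^\alpha}{\alpha!}.
\]
Now integrate $\nabla F$ along $\gamma$.
\end{proof}

\section{Density in the $L^{k,p}$-norm}\label{density}

\begin{thm}\label{general}
Let $\Omega$ be a bounded domain with the $c$-ball separation property. Suppose that there is $L\ge1$ such that, for every $0<r<d(x_0)$,
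\begin{equation}\label{link}
\text{any $a,b\in\Omega_r$ with $\lambda(a,b)\le6cr$ are $(L,r)$-linked.}
\end{equation}
Then $C^\infty(\Omega)\cap W^{k,\infty}(\Omega)$ is dense in $L^{k,p}(\Omega)$ for all $k\ge1$ and $1\le p<\infty$.
\end{thm}

Fix $r>0$ with $2cr<d(x_0)$ and put $E=\Omega_{2cr}$. Constants denoted by $C$ depend only on $n,k,c,L$.

\subsection{A covering of $\Omega$}

Let $Z_0$ be a maximal subset of $\Omega_r$ whose points have mutual Euclidean distances at least $r$. It is finite, since $\Omega$ is bounded. For every $y\in\overline{\Omega_r}$ there is $z\in Z_0$ with $|y-z|\le r<d(z)$, and so with $\lambda(y,z)\le r$.

For $z\in Z_0$, let $B_z$ be the closure in $\Omega$ of the inner ball $\{x:\lambda(x,z)<3cr\}$. This set is connected. Define its \emph{shadow} by
\[
S_z=\{x\in\Omega:\text{ every curve from $x$ to $E$ meets }B_z\}.
\]
Clearly $B_z\subset S_z$, and constant curves show that $S_z\cap E\subset B_z$. The set $\Omega\setminus S_z$ is the union of those components of the open set $\Omega\setminus B_z$ that meet $E$. Hence $S_z$ is closed in $\Omega$, and
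\begin{equation}\label{allornothing}
\text{a connected subset of $\Omega\setminus B_z$ that meets $S_z$ is contained in $S_z$.}
\end{equation}

\begin{lem}\label{shadows}
The shadows $S_z$, $z\in Z_0$, cover $\Omega$. If two shadows $S_z,S_w$ meet and $B_z\cap B_w=\emptyset$, then one of them contains the other.
\end{lem}

\begin{proof}
The balls $B_z$ cover $\Omega_r$, so let $x\in\Omega\setminus\Omega_r$. A geodesic from $x_0$ to $x$ contains a point $y\in\partial\Omega_r$, and $d(y)=r$. Choose $z\in Z_0$ with $\lambda(y,z)\le r$. Let $\sigma$ be any curve from $x$ to $E$, and continue it inside $E$ to $x_0$. By ball separation, the continued curve contains a point $y'$ with $\lambda(y,y')\le cr$. Since $d(y')\le(1+c)r\le2cr$, this point is not in $E$, so it lies on $\sigma$. Since $\lambda(y',z)<3cr$, it lies in $B_z$. Thus $x\in S_z$.

Next, let $x\in S_z\cap S_w$ and $B_z\cap B_w=\emptyset$. Follow a curve from $x$ towards $E$ until it first meets $B_z\cup B_w$, and call this initial arc $\sigma$. By symmetry we may assume that $\sigma$ ends in $B_z$. Then $\sigma\cup B_z$ is connected, misses $B_w$ and contains $x$, so $B_z\subset S_w$ by \eqref{allornothing}. Every curve from $S_z$ to $E$ passes through $B_z\subset S_w$, and must therefore meet $B_w$. Thus $S_z\subset S_w$.
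\end{proof}

Choose a minimal set $Z\subset Z_0$ whose shadows cover $\Omega$. None of these shadows contains another, so Lemma \ref{shadows} gives
\begin{equation}\label{near}
\lambda(z,w)\le6cr\qquad\text{whenever $z,w\in Z$ and $S_z\cap S_w\ne\emptyset$.}
\end{equation}
For $V\subset\Omega$, write $Z(V)=\{z\in Z:S_z\cap V\ne\emptyset\}$. Put $N=(20c+1)^n$ and $M=NL$.

\begin{lem}\label{key}
Let $V\subset\Omega$ be connected, with $x\in V\subset B(x,r)$. Suppose that $V$ meets $B_w$ for some $w\in Z$. Then $Z(V)\subset B(x,10cr)$, and any two points of $Z(V)$ are $(M,r)$-linked. If $V$ meets $E$, then $x$ is also $(M,r)$-linked to every point of $Z(V)$.
\end{lem}

\begin{proof}
Let $z\in Z(V)$. If $V$ meets $B_z$, then $|x-z|<r+3cr$. Otherwise $V\subset S_z$ by \eqref{allornothing}. Then $S_z$ meets $S_w$, and \eqref{near} gives $|x-z|\le|x-w|+6cr<10cr$. So $Z(V)\subset B(x,10cr)$. As the balls $B(z,r/2)$, $z\in Z$, are disjoint, $Z(V)$ has at most $N$ points.

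The connected set $V$ is covered by the finitely many nonempty, relatively closed sets $S_z\cap V$, $z\in Z(V)$. Hence any two points of $Z(V)$ are the ends of a sequence of distinct points of $Z(V)$ in which consecutive shadows meet. By \eqref{near} and \eqref{link}, this is a chain of at most $N-1$ $(L,r)$-links.

Finally, let $y\in V\cap E$. Since $d(y)>2r$ and $|x-y|<r$, the segment from $y$ to $x$ lies in $\Omega_r$. For some $z\in Z(V)$ we have $y\in S_z\cap E\subset B_z$, so $\lambda(x,z)\le r+3cr$. By \eqref{link}, one more link joins $x$ to $z$.
\end{proof}

\subsection{Proof of Theorem \ref{general}}

\emph{The partition of unity.} Rescaling a fixed periodic partition of unity of $\R^n$, we obtain a locally finite family of open balls $D$ of diameter $r$, with overlap at most $C$, and functions $\theta_D\in C_c^\infty(D)$ such that $\sum_D\theta_D=1$ and $|\nabla^j\theta_D|\le C(n,j)r^{-j}$ for all $j\ge0$.

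A \emph{cell} is a component $U$ of one of the sets $D\cap\Omega$; cells from different balls count as different. Define $\varphi_U$ on $\Omega$ to be $\theta_D$ in $U$ and $0$ elsewhere. Let $x\in\Omega$. If $x\notin D$, then $\theta_D$ vanishes near $x$. If $x\in D$, then a neighbourhood of $x$ lies in exactly one cell of $D$. It follows that
\[
\varphi_U\in C^\infty(\Omega),\qquad\sum_U\varphi_U=1,\qquad|\nabla^j\varphi_U|\le C(n,j)r^{-j},
\]
and that on some neighbourhood of $x$ all $\varphi_U$ vanish except those of the at most $C$ cells containing $x$.

\medskip
\emph{The approximating function.} Let $u\in L^{k,p}(\Omega)$. Extend $\nabla^ku$ by zero to $\R^n$ and put $g=|\nabla^ku|$. Let $f=u*\eta_s$, where $\eta_s$ is the standard mollifier of radius $s=r/(2M)$. The function $f$ is smooth on $\{d>s\}$, and there $\nabla^kf=(\nabla^ku)*\eta_s$. Let $P_a$ denote its Taylor polynomials of degree less than $k$.

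Fix a linear order on $Z$. For each cell $U$ let $z(U)$ be the first element of the nonempty set $Z(U)$, and define
\[
u_r=\sum_U\varphi_Uf_U,\qquad
f_U=\begin{cases}f&\text{if }U\cap E\ne\emptyset,\\ P_{z(U)}&\text{if }U\cap E=\emptyset.\end{cases}
\]
The cells that meet $E$ lie in the compact set $\{d\ge r\}$, on which every derivative of $f$ is bounded. Only finitely many polynomials occur, and $\Omega$ is bounded. Hence $u_r\in C^\infty(\Omega)\cap W^{k,\infty}(\Omega)$. Moreover, $u_r=f$ on $E$.

\medskip
\emph{The pointwise estimate.} Let $A_rg(x)$ be the average of $g$ over $B(x,(11c+M)r)$. We claim that
\begin{equation}\label{pointwise}
|\nabla^ku_r(x)|\le C\,A_rg(x)\qquad\text{for every }x\in\Omega.
\end{equation}
Let $V$ be the union of the cells containing $x$. It is connected and contained in $B(x,r)$.

Suppose first that $V$ meets no $B_w$ with $w\in Z$. These balls cover $E$, so $V$ misses $E$. By \eqref{allornothing}, $Z(U)=Z(V)$ for every cell $U\ni x$. All these cells therefore carry the same polynomial, $u_r$ equals that polynomial near $x$, and $\nabla^ku_r(x)=0$.

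Otherwise Lemma \ref{key} applies. Fix $b\in Z(V)$ and a cell $U\ni x$. Put $a=x$ if $U$ meets $E$, and $a=z(U)$ if not. In both cases $f_U$ and $P_a$ have the same derivatives of order less than $k$ at $x$, and $a$ is $(M,r)$-linked to $b$. The linking curve has length at most $Mr$ and lies in $B(x,(10c+M)r)\cap\{d>s\}$. At every point $y$ of this set,
\begin{equation}\label{mollified}
|\nabla^kf(y)|\le Cr^{-n}\int_{B(y,s)}g\le C\,A_rg(x).
\end{equation}
Lemma \ref{taylor} now gives, for $|\beta|<k$,
\[
|\partial^\beta(f_U-P_b)(x)|\le Cr^{k-|\beta|}A_rg(x).
\]
The same bound holds for $|\beta|=k$: the left side is zero unless $f_U=f$, and then we use \eqref{mollified} with $y=x$. Since $\nabla^kP_b=0$ and
\[
u_r-P_b=\sum_{U\ni x}\varphi_U\,(f_U-P_b)\qquad\text{near }x,
\]
the Leibniz rule yields \eqref{pointwise}.

\medskip
\emph{Convergence.} We use $u_r=f$ on $E$ and \eqref{pointwise} on $\Omega\setminus E$ to get
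\[
\|\nabla^k(u-u_r)\|_{L^p(\Omega)}\le\|\nabla^ku-(\nabla^ku)*\eta_s\|_{L^p(\R^n)}+C\|A_rg-g\|_{L^p(\R^n)}+C\|g\|_{L^p(\Omega\setminus E)}.
\]
Let $r\to0$. The first two terms tend to zero because convolutions with an approximate identity converge in $L^p$ for $1\le p<\infty$. The third tends to zero because $E=\Omega_{2cr}$ increases to $\Omega$. \qed

\section{Gromov hyperbolic and related domains}\label{hyperbolic}

\begin{proof}[Proof of Theorem \ref{main}]
Take $c$ from Theorem \ref{BHK}, and let $a,b\in\Omega_r$ with $\lambda(a,b)\le6cr$. A geodesic from $a$ to $b$ has length at most $6c^2r$ by the Gehring--Hayman property, and $d>r/(2c)$ on it by Lemma \ref{deep}. So \eqref{link} holds with $L=6c^2$, and Theorem \ref{general} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{global}]
Since $\Omega$ is bounded, $W^{k,\infty}(\Omega)\subset W^{k,p}(\Omega)$. On a bounded domain with $C^0$-boundary, the restrictions of functions in $C^\infty(\R^n)$ are dense in $W^{k,p}(\Omega)$ \cite[Section 1.1.6]{M}. Combine this with Theorem \ref{main}.
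\end{proof}

It remains to treat the $(c,c',R)$-radially hyperbolic domains with center $x_0$ of \cite[Definition 3.12]{N}. Such a domain has the $c$-ball separation property. In addition, the union of any two geodesics from $x_0$ that meet again satisfies a local Gehring--Hayman inequality with constant $c'$, either for lengths or for diameters. Diameter never exceeds length, so either alternative implies the following.
\begin{itemize}
\item[(R)] Let $y,y'$ lie on two geodesics from $x_0$ to a common point, and suppose that $\lambda(y,y')\le(e^R-1)\min\{d(y),d(y')\}$. Then every geodesic from $y$ to $y'$ has Euclidean diameter at most $c'\lambda(y,y')$.
\end{itemize}
Theorem 4.1 of \cite{N} asserts density on bounded radially hyperbolic domains when $R$ is large enough in terms of $c,c',n$. It follows from Theorem \ref{general} and the next proposition. The sets $F_i$ in the proof are modelled on the trails of \cite{N}.

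\begin{prop}
If $\Omega$ has the $c$-ball separation property and satisfies \textup{(R)} with $R\ge\log(1+72c^2)$, then \eqref{link} holds with $L=L(n,c,c')$.
\end{prop}

\begin{proof}
Here $C$ depends only on $n,c,c'$. Let $a,b$ be as in \eqref{link}, and join them by a curve $\sigma$ of length less than $7cr$. Put
\[
t=\frac r{4c},\qquad T=\{y\in\Omega_{2t}:\lambda(y,a)\le8cr\}.
\]
Then $a,b\in T$. We claim that every geodesic $\Gamma$ from $x_0$ to a point $x\in\sigma$ meets $T$. Let $y$ be the first point of $\Gamma$ with $\lambda(y,a)\le8cr$. If $y=x_0$, then $y\in T$. Otherwise every point $z$ of $\Gamma$ from $x_0$ to $y$ has inner distance more than $cr$ from $\sigma$. Compare $\Gamma$ with a curve that runs from $x_0$ to $a$ in $\Omega_r$ and then along $\sigma$ to $x$. Ball separation gives $w\in\sigma\cup\Omega_r$ with $\lambda(z,w)\le c\,d(z)$. If $w\in\sigma$, then $d(z)>r$, and if $w\in\Omega_r$, then $(1+c)d(z)>r$. In both cases $d(z)>2t$. So $y\in\Omega_{2t}$, which proves the claim.

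Cover $T$ by at most $C$ closed Euclidean balls $Q_i$ of radius $t$ centered in $T$. Then $Q_i\subset\Omega_t$, and $\lambda(\cdot,a)\le9cr$ on $Q_i$. Let $F_i$ be the set of $x\in\sigma$ such that some geodesic from $x_0$ to $x$ meets $Q_i$. These sets cover $\sigma$, they are closed by the Arzel\`a--Ascoli theorem, and $Q_i\cap\sigma\subset F_i$.

If $F_i$ meets $F_j$, there are $y\in Q_i$ and $y'\in Q_j$ lying on geodesics from $x_0$ to a common point, and $\lambda(y,y')\le18cr=72c^2t$. By (R) and Lemma \ref{deep}, a geodesic from $y$ to $y'$ has diameter at most $Cr$, and $d>t/(2c)$ on it. Since $\sigma$ is connected, we can join at most $C$ such geodesics by segments in the balls $Q_i$ to obtain a curve $\gamma$ from $a$ to $b$. It has diameter at most $Cr$, and $d>t/(2c)$ on it.

Finally, cover $\gamma$ by at most $C$ open balls of radius $t/(4c)$ centered on $\gamma$. Choose a sequence of distinct balls from this cover, the first containing $a$ and the last containing $b$, in which consecutive balls meet. The polygon from $a$ to $b$ through their centers has length at most $Cr$ and stays in their union, where $d>t/(4c)$. This proves \eqref{link}.
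\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} Z.~M. Balogh and S.~M. Buckley, \emph{Geometric characterizations of Gromov hyperbolicity}, Invent. Math. \textbf{153} (2003), 261--301.

\bibitem{BHK} M. Bonk, J. Heinonen and P. Koskela, \emph{Uniformizing Gromov hyperbolic spaces}, Ast\'erisque \textbf{270} (2001).

\bibitem{J} P.~W. Jones, \emph{Quasiconformal mappings and extendability of functions in Sobolev spaces}, Acta Math. \textbf{147} (1981), 71--88.

\bibitem{Ko} J. Koivu, \emph{Density problem for Sobolev spaces on Gehring Hayman domains with the ball separation condition in metric measure spaces}, arXiv:2511.20384.

\bibitem{KLM} P. Koskela, P. Lammi and V. Manojlovi\'c, \emph{Gromov hyperbolicity and quasihyperbolic geodesics}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{47} (2014), 975--990.

\bibitem{KRZ} P. Koskela, T. Rajala and Y.~R.-Y. Zhang, \emph{A density problem for Sobolev spaces on Gromov hyperbolic domains}, Nonlinear Anal. \textbf{154} (2017), 189--209.

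\bibitem{KZ} P. Koskela and Y.~R.-Y. Zhang, \emph{A density problem for Sobolev spaces on planar domains}, Arch. Ration. Mech. Anal. \textbf{222} (2016), 1--14.

\bibitem{M} V. Maz'ya, \emph{Sobolev spaces with applications to elliptic partial differential equations}, 2nd ed., Springer, 2011.

\bibitem{N} D. Nandi, \emph{A density result for homogeneous Sobolev spaces}, arXiv:1803.08715.

\bibitem{NRS} D. Nandi, T. Rajala and T. Schultz, \emph{A density result for homogeneous Sobolev spaces on planar domains}, Potential Anal. \textbf{51} (2019), 483--498.

\bibitem{W} H. Whitney, \emph{Functions differentiable on the boundaries of regions}, Ann. of Math. \textbf{35} (1934), 482--485.

\end{thebibliography}

\end{document}
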